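# Compactness of Fueter–Floer moduli spaces from Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asselle and Brilleslijper proved that the moduli space of Fueter–Floer maps near the zero section of $T^*Q$ is relatively compact when $Q$ is a compact complex hyperbolic manifold and the Hamiltonian is $C^1$-close to the kinetic energy. We prove this with one rescaling, interior estimates for the Euclidean Laplacian, and Liouville's theorem. The proof needs no energy bound, no smallness of the Hamiltonian perturbation, and no integrability of the quaternionic structure. In a separate section we extend their theorem to all compact real-analytic Kähler manifolds.

## 1. Introduction

### Setting

Let $(Q,g)$ be a compact real-analytic Kähler manifold, identified with the zero section of $T^*Q$. Let $I$ be the induced complex structure on $T^*Q$ and $\lambda$ the Liouville form. Put $\omega_1=d\lambda$ and $\omega_2=-d(\lambda\circ I)$.

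As in [AB], we are given a disc bundle $X=\{|p|_g<\delta_0\}$ with the Feix–Kaledin hyperkähler structure $(G,I,J,K)$ [Fe, Ka]. It satisfies
$$K=IJ=-JI,\qquad \omega_1=G(\cdot,J\cdot),\qquad \omega_2=G(\cdot,K\cdot). \tag{1}$$
For $\delta<\delta_0$, let $N_\delta=\{|p|_g\le\delta\}$, a compact subset of $X$. For a map $u$ into $X$ of the variables $z=(s,x,y)$, set
$$\mathcal Fu=\partial_su+J(u)\partial_xu+K(u)\partial_yu .$$

Let $h:\mathbb T^2\times X\to\mathbb R$ be smooth. Let $\beta_\tau:\mathbb R\to[0,1]$, $\tau\ge0$, be the cut-off functions of [AB, §3]. The Fueter–Floer equation for a smooth map $Z:\mathbb R\times\mathbb T^2\to X$ is
$$\mathcal FZ=\nabla^GH^\tau(z,Z),\qquad H^\tau=\tfrac12|p|_g^2+\beta_\tau(s)\,h. \tag{2}$$
The moduli space $\mathcal M(\delta,h)$ consists of the solutions $(\tau,Z)$ of (2) such that:

- the image of $Z$ lies in $\{|p|_g<\delta\}$;
- the maps $Z(s,\cdot)$ are null-homotopic;
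- $\int|\partial_sZ|^2<\infty$, and $Z(s,\cdot)$ approaches the zero section as $s\to\pm\infty$.

A set of solutions is *relatively compact* if every sequence in it has a subsequence along which $\tau_k$ converges in $[0,\infty]$ and $Z_k$ converges in $C^\infty_{\rm loc}(\mathbb R\times\mathbb T^2,X)$.

About the cut-offs we use only that each derivative of $\beta_\tau$ is bounded on compact sets, uniformly in $\tau$. This usual convention is implicit in [AB], where one passes to the limit in $H^{\tau_k}$. Smooth convergence requires it, because (2) expresses $\beta_\tau\nabla^Gh$ in terms of $Z$ and $dZ$.

### Previous results

**Theorem (Asselle–Brilleslijper [AB, Theorems 1.2 and 3.3]).** *Let $Q$ be a compact quotient of complex hyperbolic space. There are $\delta_*\in(0,\delta_0)$ and $C_*>0$ such that $\mathcal M(\delta,h)$ is relatively compact whenever $\delta<\delta_*$ and $\|h\|_{C^1}<C_*$.*

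To my knowledge, the proof in [AB] is the only one in the literature. It has four stages.

1. The energy is bounded using the action functional and the Biquard–Gauduchon formula for $G$ [BG].
2. Walpuski's compactness theorem [Wa] gives convergence away from a bubbling locus and a singular set. That theorem rests on monotonicity, $\varepsilon$-regularity, Preiss's rectifiability theorem and a bubbling analysis.
3. The bubbling locus is excluded by asphericity.
4. The singular set is excluded using Esfahani's analysis of tangent maps [Es], the Sacks–Uhlenbeck energy gap [SU] and Parker's bubble-tree convergence [Pa].

Flat targets had been treated earlier by Hohloch–Noetzel–Salamon [HNS] and, in the present setting, by Brilleslijper–Fabert [BF]. The later work of Rzemieniecki on bubbling [Rz] also starts from Walpuski's theorem.

### What is new

We replace all four stages by a direct proof of a stronger statement.

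**Theorem 1.** *Suppose that every holomorphic map $\mathbb C\to Q$ is constant. Then there is $\delta_*\in(0,\delta_0)$ such that, for every smooth $h$, the set of all solutions $(\tau,Z)$ of (2) with image in $N_{\delta_*}$ is relatively compact.*

If $Q$ is a compact quotient of complex hyperbolic space, its universal cover is the unit ball of $\mathbb C^n$. A holomorphic map $\mathbb C\to Q$ lifts to the ball, so it is constant by Liouville's theorem. Hence Theorem 1 contains the theorem of [AB]. It also removes the smallness of $h$ and the energy, homotopy and asymptotic conditions.

The idea is to shrink the neighbourhood while rescaling. If the gradient estimate failed in every neighbourhood of $Q$, rescaling would produce a nonconstant solution of $\mathcal Fu=0$ with values in $Q$ itself. Such a solution is just a holomorphic map $\mathbb C\to Q$.

This adapts Brody's reparametrization argument and his proof that hyperbolicity is an open condition [Br]. It is well known that holomorphic curves give Fueter maps, and that the Fueter equation implies a Laplace-type equation [HNS, Wa]. Doan and Rezchikov [DR] obtain a related reduction of Fueter strips in $T^*Q$ to curves in $Q$.

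Section 2 is the complete proof of Theorem 1. Section 3 contains complements that are not needed for it.

## 2. Proof of Theorem 1

Fix $\delta_1\in(0,\delta_0)$ and put $N=N_{\delta_1}$. We consider smooth solutions of $\mathcal Fu=V(z,u)$, where $V(z,\cdot)$ is a smooth vector field on $X$ depending smoothly on $z$. Norms are taken with respect to $G$.

Besides Arzelà–Ascoli, we use two interior estimates for the Euclidean Laplacian. For concentric balls $B'\Subset B\subset\mathbb R^3$, smooth $f$, $0<\alpha<1$ and $m\ge0$,
$$\|f\|_{C^{1,\alpha}(B')}\le C\big(\|f\|_{C^0(B)}+\|\Delta f\|_{C^0(B)}\big), \tag{3}$$
$$\|f\|_{C^{m+2,\alpha}(B')}\le C\big(\|f\|_{C^0(B)}+\|\Delta f\|_{C^{m,\alpha}(B)}\big), \tag{4}$$
with constants independent of $f$. See [GT, Theorems 3.9 and 4.6]; for $m>0$, apply the latter to derivatives of $f$.

**Lemma 2.** *Let $u:\mathbb R^3\to Q\subset X$ be a $C^1$ map with $\mathcal Fu=0$. Then $u$ is independent of $s$ and holomorphic in $y+ix$.*

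*Proof.* Since $K=-JI$, the equation reads
$$\partial_su+J(\partial_xu-I\partial_yu)=0 .$$
The zero section is $I$-complex, so both $\partial_su$ and $\partial_xu-I\partial_yu$ are tangent to $Q$. It is also $\omega_1$-Lagrangian, so $J(TQ)\perp TQ$ by (1). Hence $\partial_su=0$ and $\partial_xu=I\partial_yu$. ∎

The next lemma is the standard fact that gradient bounds give compactness.

**Lemma 3.** *Let $\Omega\subset\mathbb R^3$ be open. Let $u_k:\Omega\to N$ solve $\mathcal Fu_k=V_k(z,u_k)$, with $|du_k|$ uniformly bounded on compact sets.*

*(i) If the $V_k$ are bounded in $C^1$ on compact subsets of $\Omega\times N$, then a subsequence of $(u_k)$ converges in $C^1_{\rm loc}$.*

*(ii) If they are bounded there in every $C^m$, then a subsequence converges in $C^\infty_{\rm loc}$.*

*Proof.* By Arzelà–Ascoli we may assume that $u_k$ converges locally uniformly. Each point of $\Omega$ is then the centre of a ball which all $u_k$, for large $k$, map into a fixed compact subset of one chart of $X$.

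In this chart, apply $D_k=\partial_s-J(u_k)\partial_x-K(u_k)\partial_y$ to the equation. Since $J^2=K^2=-1$ and $JK=-KJ$, the second-order terms add up to $\Delta u_k$. Thus
$$\Delta u_k=A(u_k)(du_k,du_k)+D_k\big[V_k(z,u_k)\big], \tag{5}$$
where $A$ is a fixed smooth family of bilinear maps, formed from $J$, $K$ and their first derivatives.

In case (i), the right side of (5) is bounded. By (3), $u_k$ is bounded in $C^{1,\alpha}$ on smaller balls.

In case (ii), a $C^{m+1,\alpha}$ bound on $u_k$ bounds the right side of (5) in $C^{m,\alpha}$. By (4), this gives a $C^{m+2,\alpha}$ bound on smaller balls. By induction, all derivatives are locally bounded.

In both cases Arzelà–Ascoli finishes the proof. ∎

**Proposition 4.** *Suppose that every holomorphic map $\mathbb C\to Q$ is constant. Let $\bar B\subset\mathbb R^3$ be the closed unit ball. There are $\delta_*\in(0,\delta_1]$ and $C>0$ such that, for every $V$, every solution $Z:\bar B\to N_{\delta_*}$ of $\mathcal FZ=V(z,Z)$ satisfies*
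$$|dZ(0)|\le C\big(1+\|V\|_{C^1(\bar B\times N)}\big). \tag{6}$$

*Proof.* Suppose not. Then for every integer $k\ge1$ there are $V_k$ and $Z_k:\bar B\to N_{\delta_1/k}$ with
$$\mathcal FZ_k=V_k(z,Z_k),\qquad |dZ_k(0)|>k\big(1+\|V_k\|_{C^1}\big).$$
Let $z_k$ maximize $(1-|z|)\,|dZ_k(z)|$ on $\bar B$, and put $L_k=|dZ_k(z_k)|$. Then
$$L_k\ \ge\ (1-|z_k|)L_k\ \ge\ |dZ_k(0)|\ >\ k\big(1+\|V_k\|_{C^1}\big). \tag{7}$$

Let $|w|\le k/2$. By (7), the point $z=z_k+w/L_k$ satisfies $1-|z|\ge\frac12(1-|z_k|)$. By the choice of $z_k$, this gives $|dZ_k(z)|\le2L_k$. So
$$u_k(w)=Z_k(z_k+w/L_k)$$
is defined for $|w|\le k/2$ and satisfies
$$|du_k|\le2,\qquad |du_k(0)|=1,\qquad \mathcal Fu_k=W_k(w,u_k),$$
where $W_k(w,\cdot)=L_k^{-1}V_k(z_k+w/L_k,\cdot)$. By (7) we have $L_k\ge1$ and
$$\|W_k\|_{C^1}\le L_k^{-1}\|V_k\|_{C^1}\le 1/k .$$

By Lemma 3(i) and a diagonal argument, a subsequence of $(u_k)$ converges in $C^1_{\rm loc}(\mathbb R^3)$. Its limit $u$ satisfies $\mathcal Fu=0$ and $|du(0)|=1$.

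Since $u_k$ takes values in $N_{\delta_1/k}$, the map $u$ takes values in $Q$. By Lemma 2 and the hypothesis on $Q$, it is constant. This contradicts $|du(0)|=1$. ∎

*Proof of Theorem 1.* Take $\delta_*$ from Proposition 4; it does not depend on $h$. Let $(\tau_k,Z_k)$ be solutions of (2) with image in $N_{\delta_*}$, regarded as maps on $\mathbb R^3$ periodic in $x$ and $y$. Pass to a subsequence so that $\tau_k$ converges in $[0,\infty]$.

The fields $V_k=\nabla^GH^{\tau_k}$ are bounded in every $C^m$ on compact subsets of $\mathbb R^3\times N$. Proposition 4, applied to the unit ball about each point, bounds $|dZ_k|$ uniformly on compact sets. By Lemma 3(ii), a subsequence converges in $C^\infty_{\rm loc}$. ∎

Along a further subsequence $\beta_{\tau_k}$ converges in $C^\infty_{\rm loc}$, and the limit map solves (2) with the limiting cut-off.

## 3. Complements

### Non-integrable structures

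Section 2 used only that $G$ is a smooth metric and that $J,K$ are smooth almost complex structures satisfying (1). So Theorem 1 also holds for the pseudo-Fueter equation of any such structure, for example that of the Sasaki metric. The method of [AB] does not cover this case; see [AB, §3].

### The hypothesis of Proposition 4 is necessary

Suppose that $f:\mathbb C\to Q$ is holomorphic and nonconstant. After a translation, $f'(0)\ne0$. The maps $Z_R(s,x,y)=f(R(y+ix))$ lie in $Q$ and solve $\mathcal FZ_R=0$, while $|dZ_R(0)|\to\infty$ as $R\to\infty$. Thus (6) holds in some neighbourhood of $Q$ if and only if every holomorphic map $\mathbb C\to Q$ is constant.

### Arbitrary Kähler manifolds

Asselle and Brilleslijper expect their theorem to hold for general real-analytic Kähler manifolds. For compact $Q$, the same rescaling proves this, with an energy estimate in place of Liouville's theorem.

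**Theorem 5.** *For every compact real-analytic Kähler manifold $Q$ there are $\delta_*\in(0,\delta_0)$ and $C_*>0$ such that $\mathcal M(\delta,h)$ is relatively compact whenever $\delta<\delta_*$ and $\|h\|_{C^1}<C_*$.*

The estimate combines the energy identity of [HNS] with the monotonicity argument of [Wa, §2]. We derive both. Below, $C$ depends only on the fixed geometric data and $\delta_1$.

**Lemma 6.** *Let $\delta\le\delta_1$. Let $Z:\mathbb R\times\mathbb T^2\to N_\delta$ be smooth, with $Z(s,\cdot)$ null-homotopic and $|\mathcal FZ|\le\eta$. Then its lift to $\mathbb R^3$ satisfies*
$$\frac1r\int_{B_r(z)}|dZ|^2\le C(\delta^2+\eta^2)\qquad\text{for all }z\in\mathbb R^3,\ 0<r\le1 .$$

*Proof.* Translate so that $z=0$, and put $e(r)=\int_{B_r(0)}|dZ|^2$. The form $\omega_0=G(\cdot,I\cdot)$ is closed because $G$ is hyperkähler. Expanding $|\mathcal FZ|^2$ and using (1) gives
$$\big(|dZ|^2-|\mathcal FZ|^2\big)\,ds\wedge dx\wedge dy=2\big(ds\wedge Z^*\omega_0+dx\wedge Z^*\omega_2-dy\wedge Z^*\omega_1\big). \tag{8}$$

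Fix a smooth compactly supported $\chi(s)\ge0$ equal to $1$ on $[-1,1]$, and put $E=\int_{\mathbb R\times\mathbb T^2}\chi^2|dZ|^2$. Multiply (8) by $\chi^2$ and integrate over $\mathbb R\times\mathbb T^2$. The $\omega_0$ term vanishes because each $Z(s,\cdot)$ is null-homotopic. The primitives $\lambda$ and $-\lambda\circ I$ of $\omega_1$ and $\omega_2$ have norm at most $C\delta$ on $N_\delta$. Integrating those two terms by parts therefore gives
$$E\le C\eta^2+C\delta\int\chi|\chi'|\,|dZ|\le C\eta^2+C\delta\sqrt E .$$
Hence $e(1)\le CE\le C(\delta^2+\eta^2)$.

Next integrate (8) over $B_r(0)$. By Stokes' theorem the right side becomes
$$2\int_{\partial B_r}\big(s\,Z^*\omega_0+x\,Z^*\omega_2-y\,Z^*\omega_1\big).$$
On $\partial B_r$, the endomorphism $sI+xK-yJ$ is $r$ times an isometry. So this expression is at most $r\int_{\partial B_r}|dZ|^2=re'(r)$. Thus
$$e(r)\le re'(r)+\tfrac{4\pi}3\eta^2r^3,\qquad\text{that is,}\qquad \big(e(r)/r\big)'\ge-\tfrac{4\pi}3\eta^2r .$$
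Integrating from $r$ to $1$ gives $e(r)/r\le e(1)+\frac{2\pi}3\eta^2$. ∎

*Proof of Theorem 5.* We claim that there is an integer $k$ with the following property. Whenever $\delta\le\delta_1/k$ and $\|h\|_{C^1}\le1/k$, estimate (6) holds with constant $k$, on every unit ball, for the lift of every element of $\mathcal M(\delta,h)$. Given this, Lemma 3(ii) finishes the proof as for Theorem 1.

If the claim fails, choose a counterexample $Z_k$ for each $k$ and translate its ball to the origin. Rescale as in Proposition 4. That construction did not use the hypothesis on $Q$, and it gives $u_k\to u$ in $C^1_{\rm loc}$ along a subsequence, with $|du(0)|=1$.

The gradient of $\frac12|p|_g^2$ vanishes on $Q$, so (2) gives $|\mathcal FZ_k|\le C/k$. By Lemma 6,
$$\int_{B_1(0)}|du_k|^2=L_k\int_{B_{1/L_k}(z_k)}|dZ_k|^2\le \frac{C}{k^2}.$$
Hence $du=0$ on $B_1(0)$, a contradiction. ∎

As in [AB], confinement of the maps to a small disc bundle is a hypothesis of Theorems 1 and 5. We do not address the separate problem of a priori $L^\infty$ estimates raised in [AB, §7].
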